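\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\ind}{\text{\rm -ind}}

\title{Induced Tur\'an problem in general host graphs\\
and the Conlon--Lee conjecture for bounded degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\ex(K_n,\{K_{t,t},H\ind\})$ for the maximum size of a $K_{t,t}$-free graph of order $n$ without an induced copy of $H$. Let $H$ be a $K_{d,d}$-free bipartite graph in which one part consists of vertices of degree at most $d$ and of at most $d-2$ vertices of full degree. Axenovich and Zimmermann proved the bound $o(n^{2-1/d})$ for bipartite host graphs and asked whether it holds for all host graphs. We show that it does.

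For a large class of such $H$ we improve the bound to $t^Cn^{2-1/d-\epsilon}$, where $C$ and $\epsilon>0$ depend only on $H$. The class contains every $K_{d,d}$-free bipartite graph of maximum degree at most $d$. In particular, all these graphs satisfy the conjecture of Conlon and Lee that $\ex(K_n,H)=O(n^{2-1/d-\epsilon})$. For $C_4$-free $H$, with no restriction on the degrees in the second part, we save a factor $e^{c\sqrt{\log n}}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a ground graph $\cG$ and graphs $F$ and $H$, we denote by $\ex(\cG,H)$ the maximum number of edges of an $H$-free subgraph of $\cG$. We denote by $\ex(\cG,\{F,H\ind\})$ the maximum number of edges of an $F$-free subgraph of $\cG$ that has no induced copy of $H$. We study the case $F=K_{t,t}$ with $H$ bipartite. If $t\geq |H|$, then every $H$-free graph is $K_{t,t}$-free, so
\begin{equation}\label{eq:noninduced}
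\ex(K_n,H)\leq \ex(K_n,\{K_{t,t},H\ind\}).
\end{equation}

It is convenient to describe $H$ by a hypergraph. Let $\F$ be a $d$-uniform hypergraph on a set $X$, with at least one edge. Multiple edges are allowed, and $\mu(e)$ is the multiplicity of $e$. For $0\leq r\leq d-2$, let $W(\F,r)$ be the bipartite graph with parts $X$ and $Y\cup U$, where $Y$ consists of $r$ vertices adjacent to all of $X$, and $U$ has $\mu(e)$ vertices with neighbourhood $e$ for each edge $e$. We call $X$ the {\it body}. The graph $W(\F,r)$ is $K_{d,d}$-free exactly when all multiplicities are at most $d-r-1$. When $\F$ consists of all $d$-subsets of a $k$-set, each taken $d-r-1$ times, we obtain the graph $W(k,d,r)$ of Axenovich and Zimmermann \cite{AZ}. They proved that
$$\ex(K_{n,n},\{K_{t,t},W(k,d,r)\ind\})=o(n^{2-\frac1d})$$
and asked whether $K_{n,n}$ can be replaced by $K_n$.

We need one more definition. For a partition $\cP$ of $X$, the {\it trace} of an edge is the set of parts that it meets. A trace of size $d$ has {\it weight} equal to the largest multiplicity of an edge with this trace, and a smaller trace has weight $1$. The {\it cost} of merging two parts is the total weight of the distinct traces that contain both of them. We say that $\F$ is {\it $\ell$-foldable} if its multiplicities are at most $\ell$ and the partition into singletons can be turned into a partition with $d$ parts by a sequence of merges, each of cost at most $\ell$. As usual, $\F$ is {\it linear} if it has no multiple edges and any two edges share at most one vertex.

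\begin{theorem}\label{thm:main}
Let $0\leq r\leq d-2$, let $\F$ be a $d$-uniform hypergraph with multiplicities at most $d-r-1$, and let $H=W(\F,r)$.
\begin{enumerate}
\item For every fixed $t\geq2$, we have $\ex(K_n,\{K_{t,t},H\ind\})=o(n^{2-\frac1d})$.
\item If $\F$ is $(d-r-1)$-foldable, then there are $C,\epsilon>0$, depending only on $H$, such that for all $n,t\geq 2$,
$$\ex(K_n,\{K_{t,t},H\ind\})\leq t^C n^{2-\frac1d-\epsilon}.$$
\item If $\F$ is linear and $r\leq d-3$, then there is $c=c(H)>0$ such that for every fixed $t\geq 2$,
$$\ex(K_n,\{K_{t,t},H\ind\})=O\big(n^{2-\frac1d}e^{-c\sqrt{\log n}}\big).$$
\end{enumerate}
\end{theorem}

The first part answers the question from \cite{AZ}. The other two parts are new, as far as we know, even for bipartite hosts and even for non-induced copies. All simple graphs are $1$-foldable, and all $d$-partite hypergraphs with multiplicities at most $\ell$ are $\ell$-foldable. More importantly, small degrees force foldability, which gives our main application.

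\begin{theorem}\label{thm:degree}
Let $d\geq2$ and let $H$ be a non-empty $K_{d,d}$-free bipartite graph with degrees at most $d$ in one part and at most $d+1$ in the other. Then there are $C,\epsilon>0$ such that for all $n,t\geq 2$,
$$\ex(K_n,\{K_{t,t},H\ind\})\leq t^Cn^{2-\frac1d-\epsilon}.$$
In particular, $\ex(K_n,H)=O(n^{2-\frac1d-\epsilon})$. The same holds if up to $d-2$ vertices of the first part are allowed to have full degree, provided that the degrees in the second part are at most $d$.
\end{theorem}

\begin{theorem}\label{thm:C4}
Let $d\geq 2$ and let $H$ be a non-empty $C_4$-free bipartite graph with degrees at most $d$ in one part. Then there is $c>0$ such that $\ex(K_n,H)$ and, for every fixed $t\geq2$, $\ex(K_n,\{K_{t,t},H\ind\})$ are $O(n^{2-\frac1d}e^{-c\sqrt{\log n}})$.
\end{theorem}

Let us compare this with earlier work. For bipartite $H$ with degrees at most $d$ in one part, F\"uredi \cite{F} and Alon, Krivelevich, and Sudakov \cite{AKS} showed that $\ex(K_n,H)=O(n^{2-1/d})$. Conlon and Lee \cite{CL} conjectured that the exponent can be lowered whenever $H$ is $K_{d,d}$-free, and proved this for $d=2$; see also Janzer \cite{J}. The bound $o(n^{2-1/d})$ was obtained by Conlon, Janzer, and Lee \cite{CJL} for $C_4$-free $H$, and by Sudakov and Tomon \cite{ST} for all $K_{d,d}$-free $H$. Theorem~\ref{thm:C4} gives an explicit rate in the former result.

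The result closest to Theorem~\ref{thm:degree} is due to Janzer and Sudakov \cite{JS}. They verified the conjecture for connected $d$-regular graphs that have a strong symmetry property, called reflectivity, and satisfy Sidorenko's conjecture. Examples are hypercubes and bipartite Kneser graphs. Theorem~\ref{thm:degree} removes both assumptions, although for their graphs their value of $\epsilon$ is much better than ours.

In the induced setting, Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} proved the analogue of the bound $O(n^{2-1/d})$, and treated trees, even cycles, and the cube. Dong, Gao, Li, and Liu \cite{DGLL} treated theta graphs and prisms. We stress that we do not settle the full conjecture of Conlon and Lee: for $W(k,d,r)$ with $k>d\geq3$ we only obtain the first part of Theorem~\ref{thm:main}.

Our proof starts from a dependent random choice argument, with light tuples used as in \cite{CL,J}, which bounds the $(d-r)$th moment of the codegrees. For the first part we then apply the Hypergraph Removal Lemma, following \cite{ST}, Janzer and Pohoata \cite{JP}, and \cite{AZ}. For the second part we undo the merges one at a time by the Cauchy--Schwarz inequality. Doubling steps of this kind appear in \cite{CL17,JS}. Here no symmetry of $H$ is needed, because the moment bound controls the degenerate terms in each step. The third part uses a density increment.

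Section~\ref{sec:lemmas} contains notation and tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proofs}, where we also deduce Theorems~\ref{thm:degree} and~\ref{thm:C4}.

\section{Notations, Definitions, and Preliminary Lemmas}\label{sec:lemmas}

The numbers of vertices and edges of a graph or hypergraph $G$ are $|G|$ and $||G||$. For a tuple $\bx$ of vertices, possibly with repetitions, $N(\bx)$ is the set of common neighbours of its entries, and $N_A(\bx)=N(\bx)\cap A$. For the empty tuple, $N_A(\bx)=A$. The restriction of $\bx$ to a set $T$ of coordinates is $\bx_T$. Two vertices {\it clash} if they are equal or adjacent, and a tuple is {\it independent} if no two of its entries clash.

We quote two results. The first is from \cite{HMST}, and the second is due to Gowers \cite{G} and to Nagle, R\"odl, Schacht, and Skokan \cite{NRS,RS}.

\begin{lemma}\label{lem:HMST}
If $H$ is a bipartite graph with parts $A$ and $B$ and the degrees in $B$ are at most $k$, then
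$\ex(K_n,\{K_{t,t},H\ind\})\leq (4|A||B|t)^{4|H|+10}n^{2-1/k}$.
\end{lemma}

\begin{lemma}[Hypergraph Removal Lemma]\label{lem:removal}
For $k\geq d\geq2$ and $\alpha>0$ there is $\delta>0$ with the following property for all large $m$. If all $k$-cliques of a $d$-uniform hypergraph on $m$ vertices cannot be destroyed by deleting fewer than $\alpha m^d$ edges, then it has at least $\delta m^k$ $k$-cliques.
\end{lemma}

We use Lemma~\ref{lem:HMST} only through the following consequence.

\begin{lemma}\label{lem:clash}
For every non-empty bipartite graph $H$ there is a constant $C$ such that the following holds. Let $t\geq2$ and let $G$ be a $K_{t,t}$-free graph with no induced copy of $H$. If $\xi$ and $\zeta$ are independent random vertices of $G$, each taking any given value with probability at most $\theta$, then they clash with probability at most $t^C\theta^{1/|H|}$.
\end{lemma}

\begin{proof}
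We may assume that $\theta\leq 1/2$. Let $M=\lfloor1/\theta\rfloor$ and take independent copies $\xi_1,\dots,\xi_M$ of $\xi$ and $\zeta_1,\dots,\zeta_M$ of $\zeta$. Count the pairs $(i,j)$ such that $\xi_i\zeta_j$ is an edge, $\xi_i$ differs from all other $\xi_{i'}$, and $\zeta_j$ differs from all other $\zeta_{j'}$. Given $\xi_i$ and $\zeta_j$, the last two conditions hold with probability at least $(1-\theta)^{2(M-1)}\geq e^{-2}$. So the expected count is at least $e^{-2}M^2\,\PP(\xi\zeta\in E(G))$.

The counted pairs give distinct ordered edges of an induced subgraph on at most $2M$ vertices. By Lemma~\ref{lem:HMST} with $k=|H|$, there are at most $t^{O(1)}M^{2-1/|H|}$ of them. The lemma follows, since $M\geq 1/(2\theta)$ and $\PP(\xi=\zeta)\leq\theta$.
\end{proof}

The last item of the next lemma uses the recolouring argument of Lov\'asz \cite{L}. Edges are counted with multiplicity.

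\begin{lemma}\label{lem:foldable}
Let $\ell\geq 1$ and let $\F$ be a $d$-uniform hypergraph on $X$ with multiplicities at most $\ell$. Each of the following conditions implies that $\F$ is $\ell$-foldable.
\begin{enumerate}
\item $d=2$.
\item $X$ has a colouring with $d$ colours in which every vertex $x$ lies in at most $\ell$ edges that contain another vertex of the colour of $x$.
\item Every vertex lies in at most $D$ edges, where $D(d-1)<d(\ell+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item At most one trace contains two given parts, and its weight is at most $\ell$.
\item The cost of a merge is at most the number of edges meeting both parts. Build up each colour class by adding one singleton at a time, and stop when $d$ parts remain. Every merge costs at most $\ell$.
\item Take a colouring with $d$ colours that minimises the sum, over all edges $e$, of the number of monochromatic pairs in $e$. For a vertex $x$ there are at most $D(d-1)<d(\ell+1)$ pairs $(e,x')$ with $x,x'\in e$ and $x'\neq x$. Hence some colour occurs as the colour of $x'$ in at most $\ell$ of them. By minimality this is also true of the colour of $x$, as otherwise we could recolour $x$. Thus the second condition holds. \qedhere
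\end{enumerate}
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Theorem~\ref{thm:main} will follow quickly from this statement about minimum degree.

\begin{proposition}\label{prop}
Let $d,r,\F$, and $H$ be as in Theorem~\ref{thm:main}. There is $C=C(H)\geq 1$ such that the following holds. Let $\lambda\geq t\geq2$, and let $G$ be a $K_{t,t}$-free graph on $n$ vertices with minimum degree at least $q^{d-1}/\lambda$, where $q=n^{1/d}$. Then $G$ contains an induced copy of $H$ in each of the following cases:
\begin{enumerate}
\item $q$ is sufficiently large in terms of $H$ and $\lambda$;
\item $\F$ is $(d-r-1)$-foldable and $q\geq\lambda^C$;
\item $\F$ is linear, $r\leq d-3$, and $q\geq \exp(C\log^2\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $G$ has no induced copy of $H$. Put $h=d-r\geq2$ and $v=|H|$. We write $a\lesssim b$, or $b\gtrsim a$, if $a\leq\lambda^{C'}b$ for a constant $C'$ depending only on $H$. Since $\lambda\geq2$, this notation absorbs constant factors. The constant $C$ is chosen last, so in all three cases $q$ exceeds any fixed power of $\lambda$ that we need. In particular, Lemma~\ref{lem:clash} gives the following.

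\medskip
$(*)$ In a product of at most $d$ vertex sets, each of size $\gtrsim q$, at least three quarters of the tuples are independent.
\medskip

\noindent{\bf Claim 1.} There are an independent $r$-tuple $\by$, a set $V\subseteq N(\by)$ of size $m\gtrsim q^h$, and a set $B$ of vertices that clash with no entry of $\by$, such that
\begin{enumerate}
\item[(a)] $|N_B(x)|\gtrsim q^{d-1}$ for every $x\in V$;
\item[(b)] $|N_V(b)|\lesssim m/q$ for every $b\in B$;
\item[(c)] $\sum_{\bx\in A^d}|N_B(\bx)|^j\lesssim |A|^d+n^j$ for every $A\subseteq V$ and $1\leq j\leq h$.
\end{enumerate}

Fix a vertex $x$ and apply $(*)$ to $N(x)^{r+1}$. By Markov's inequality, at least half of the tuples $\by\in N(x)^r$ have the property that $(\by,b)$ is independent for at least half of the vertices $b\in N(x)$. By averaging, one tuple $\by$ has this property for all $x$ in a set $V_0\subseteq N(\by)$ of size
$$m_0\geq n\cdot\tfrac12(q^{d-1}/\lambda)^r\cdot n^{-r}\gtrsim q^h.$$
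Let $B_0$ be the set of vertices that clash with no entry of $\by$. Every $x\in V_0$ has at least $q^{d-1}/(2\lambda)$ neighbours in $B_0$.

Let $L$ be a large fixed power of $\lambda$, and call $\bx\in V_0^d$ {\it light} if $|N_{B_0}(\bx)|<L$. We show that for every $Q\subseteq V_0$ with $|Q|\geq L$, at least $|Q|^d/L$ tuples in $Q^d$ are light. Suppose not, and choose $\bx\in Q^X$ uniformly at random. With probability at least $1-v/L$, no $\bx_e$ with $e\in\F$ is light. For each $u\in U$ with neighbourhood $e$ such that $\bx_e$ is not light, choose $b_u\in N_{B_0}(\bx_e)$ uniformly and independently. If all $b_u$ are defined, then $\bx$, $\by$, and the $b_u$ form an induced copy of $H$, unless one of the following pairs clashes:
\begin{equation}\label{eq:pairs}
x_a,x_{a'}\ \ (a\neq a');\qquad b_u,x_a\ \ (a\notin N_H(u));\qquad b_u,b_{u'}\ \ (u\neq u').
\end{equation}
Apply Lemma~\ref{lem:clash} with $\theta=1/L$, conditioning on $\bx_{N_H(u)}$ for pairs of the second type and on $\bx$ for pairs of the third type. Each pair clashes with probability $\lesssim L^{-1/v}$. So for a suitable $L\lesssim1$ we find an induced copy of $H$, a contradiction.

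Now let $A\subseteq V_0$, and apply this to each set $Q=N_A(b)$, $b\in B_0$, of size at least $L$. A light tuple has fewer than $L$ common neighbours in $B_0$, so
\begin{equation}\label{eq:drc}
\sum_{b\in B_0}|N_A(b)|^d\leq L^2|A|^d+L^dn\lesssim|A|^d+n.
\end{equation}
Put
$$S_j=\sum_{\bx\in A^d}|N_{B_0}(\bx)|^j=\sum_{\bb\in B_0^j}|N_A(\bb)|^d.$$
Applying \eqref{eq:drc} to the sets $N_A(\bb)$ with $\bb\in B_0^{j-1}$ gives $S_j\lesssim S_{j-1}+n^j$. As $S_0=|A|^d$, we obtain (c) for $V_0$ and $B_0$, and hence for their subsets.

Finally, let $B=\{b\in B_0: |N_{V_0}(b)|\leq Mm_0/q\}$. By \eqref{eq:drc} and $n\lesssim m_0^d$,
$$\sum_{b\in B_0\setminus B}|N_{V_0}(b)|\leq\Big(\frac{q}{Mm_0}\Big)^{d-1}\sum_{b\in B_0}|N_{V_0}(b)|^d\lesssim \frac{m_0q^{d-1}}{M^{d-1}}.$$
Choose $M\lesssim 1$ so that the left side is at most $m_0q^{d-1}/(8\lambda)$. Then at least half of the vertices of $V_0$ have at least $q^{d-1}/(4\lambda)$ neighbours in $B$. Taking these as $V$ proves Claim~1.

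\medskip
For $0\leq i\leq d$ and $\bx\in V^i$, define the normalised codegree
$$w(\bx)=|N_B(\bx)|/q^{d-i}.$$
By H\"older's inequality, (c), and $n^h\lesssim m^d$,
$$\sum_{\bx\in V^i}|N_B(\bx)|^h=\sum_{\bb\in B^h}|N_V(\bb)|^i\leq n^{h(1-\frac id)}\Big(\sum_{\bb\in B^h}|N_V(\bb)|^d\Big)^{\frac id}\lesssim q^{h(d-i)}m^i.$$
Thus, for a uniformly random $\bx\in V^i$,
\begin{equation}\label{eq:moment}
\EE\, w(\bx)^h\lesssim1.
\end{equation}
Note that tuples with repeated entries are included here.

Call $\bx\in V^X$ {\it good} if, for every edge $e$, the set $N_B(\bx_e)$ contains an independent set of size $\mu(e)$. We show that good tuples are rare, and then contradict this in each of the three cases.

\medskip
\noindent{\bf Claim 2.} The proportion of good tuples in $V^X$ is $\lesssim q^{-1/v}$.
\medskip

For every edge $e$ and every tuple in $V^e$ that has such an independent set, fix one, and assign its elements to the vertices $u\in U$ with neighbourhood $e$. This defines $b_u$ as a partial function of $\bx_e$. If $\bx$ is good, then one of the pairs in \eqref{eq:pairs} clashes, and it is not a pair $b_u,b_{u'}$ belonging to the same edge.

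Let $\bx\in V^X$ be uniformly random, and let $u,u'$ belong to different edges $e,e'$. Pick $a\in e\setminus e'$ and $a'\in e'\setminus e$, and condition on all other coordinates. Now $b_u$ is a function of $x_a$, and $b_{u'}$ is a function of $x_{a'}$. Where they are undefined, set them equal to $x_a$ and $x_{a'}$, respectively. Since $b_u=b$ forces $x_a=b$ or else $b\in B$ and $x_a\in N_V(b)$, it follows from (b) that $b_u$ takes each value with probability $\lesssim1/q$. The same is true of $b_{u'}$. By Lemma~\ref{lem:clash}, they clash with probability $\lesssim q^{-1/v}$. The other two types of pairs are treated in the same way, with one or both functions replaced by a coordinate of $\bx$. This proves Claim~2.

\medskip
\noindent{\bf Claim 3.} There is a family $\cI$ of independent tuples in $B^{h-1}$ such that $|N_V(\bb)|\gtrsim q$ for all $\bb\in\cI$ and the following holds. If $R\subseteq V^d$ contains at least a $2^{-v-1}$ proportion of $N_V(\bb)^d$ for every $\bb\in\cI$, then $|R|\gtrsim m^d$.
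\medskip

By (a) and $(*)$, the sum of $|N_V(\bb)|$ over all independent $\bb\in B^{h-1}$ is $\gtrsim mq^{(d-1)(h-1)}$. It has at most $q^{d(h-1)}$ terms. Let $\cI$ consist of the tuples whose term is at least half of the average. They carry at least half of the sum, and each has $|N_V(\bb)|\gtrsim m/q^{h-1}\gtrsim q$. Hence $\sum_{\bb\in\cI}|N_V(\bb)|^d\gtrsim m^d$. For $R$ as in the claim, H\"older's inequality and \eqref{eq:moment} give
$$m^d\lesssim\sum_{\bb\in\cI}|R\cap N_V(\bb)^d|\leq\sum_{\bx\in R}w(\bx)^{h-1}\lesssim|R|^{\frac1h}(m^d)^{1-\frac1h}.$$
This proves Claim~3.

\medskip
\noindent{\bf Case 1.} Let $k=|X|$, and let $\cG$ be the $d$-uniform hypergraph on $V$ whose edges are the $d$-subsets of the sets $N_V(\bb)$, $\bb\in\cI$. Suppose that deleting a set $R_0$ of edges destroys all $k$-cliques. Then every $k$-subset of $N_V(\bb)$ contains a member of $R_0$, so $R_0$ contains at least a $1/\binom kd\geq 2^{-v}$ proportion of the $d$-subsets of $N_V(\bb)$. As $N_V(\bb)$ is large, Claim~3 applies to the set of all orderings of members of $R_0$. Thus $|R_0|\gtrsim m^d$.

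By Lemma~\ref{lem:removal}, $\cG$ has at least $\delta m^k$ $k$-cliques, where $\delta=\delta(H,\lambda)>0$. Since $\mu(e)\leq h-1$ for all $e$, every ordering of a $k$-clique is a good tuple. For large $q$ this contradicts Claim~2.

\medskip
\noindent{\bf Case 2.} Let $\cP$ be a partition of $X$ and let $\eta>0$. Call $\bx\in V^\cP$ {\it $\eta$-good} if the following holds for every edge $e$, where $T$ is the trace of $e$:
\begin{itemize}
\item if $|T|=d$, then $N_B(\bx_T)$ contains an independent set of size $\mu(e)$;
\item if $|T|<d$, then $w(\bx_T)\geq\eta$.
\end{itemize}
Say that $\cP$ is {\it rich} if, for some $\eta\gtrsim1$, the proportion of $\eta$-good tuples in $V^\cP$ is $\gtrsim1$.

\medskip
\noindent{\bf Claim 4.} A partition with $d$ parts is rich.
\medskip

Let $R=\bigcup_{\bb\in\cI}N_V(\bb)^d$, so that $|R|\gtrsim m^d$ by Claim~3. Every tuple in $R$ satisfies the first condition. Let $T$ be a set of $i<d$ coordinates. To choose $\bx\in R$ with $w(\bx_T)<\eta$, we can choose $\bx_T$, then a vertex $b\in N_B(\bx_T)$, and then the remaining entries in $N_V(b)$. By (b), the number of such $\bx$ is
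$$\lesssim m^i\cdot\eta q^{d-i}\cdot(m/q)^{d-i}=\eta m^d.$$
So, for a suitable $\eta\gtrsim1$, at least half of $R$ is $\eta$-good. This proves Claim~4.

\medskip
\noindent{\bf Claim 5.} Let $\cP'$ be obtained from $\cP$ by a merge of cost at most $h-1$. If $\cP'$ is rich, then so is $\cP$.
\medskip

Let $P_1,P_2$ be the merged parts, let $c\leq h-1$ be the cost, and let $j=|\cP|-2$. Write tuples indexed by $\cP'$ as $(\bz,x)$ and tuples indexed by $\cP$ as $(\bz,x,x')$, where $\bz\in V^j$ corresponds to the other parts. Let $\cT$ be the set of $\eta$-good tuples for $\cP'$, where $\eta\gtrsim1$ and $|\cT|\gtrsim m^{j+1}$. List the traces in $\cP$ that contain both $P_1$ and $P_2$, each repeated according to its weight, as
$$Z_1\cup\{P_1,P_2\},\ \dots,\ Z_c\cup\{P_1,P_2\},$$
where $P_1,P_2\notin Z_i$. Put $\bz_i=\bz_{Z_i}$ and $D=\prod_{i=1}^cq^{d-|Z_i|-2}$.

Let $\Omega_\bz$ be the set of independent tuples in $N_B(\bz_1)\times\dots\times N_B(\bz_c)$. For $\bb\in\Omega_\bz$, let
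$$A(\bz,\bb)=\{x\in N_V(\bb):(\bz,x)\in\cT\}.$$
Each $Z_i\cup\{P_1\cup P_2\}$ is a trace in $\cP'$ of size less than $d$. Hence $|N_B(\bz_i,x)|\gtrsim q^{d-|Z_i|-1}\geq q$ for all $(\bz,x)\in\cT$, and $(*)$ gives
$$\sum_\bz\sum_{\bb\in\Omega_\bz}|A(\bz,\bb)|\gtrsim m^{j+1}Dq^c.$$
On the other hand, by H\"older's inequality and \eqref{eq:moment},
$$\sum_\bz|\Omega_\bz|\leq m^jDq^{2c}\;\EE\prod_{i=1}^cw(\bz_i)\lesssim m^jDq^{2c}.$$
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:cs}
\sum_\bz\sum_{\bb\in\Omega_\bz}|A(\bz,\bb)|^2\gtrsim m^{j+2}D.
\end{equation}

Let $\cS$ be the set of tuples $(\bz,x,x')$ such that $x,x'\in A(\bz,\bb)$ for some $\bb\in\Omega_\bz$, and write $w_i=w(\bz_i,x,x')$. A member of $\cS$ is counted in \eqref{eq:cs} at most $\prod_i|N_B(\bz_i,x,x')|=D\prod_iw_i$ times. So, for a uniformly random $(\bz,x,x')\in V^{j+2}$,
$$\EE\Big[1_\cS\prod_{i=1}^cw_i\Big]\gtrsim1.$$
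By H\"older's inequality and \eqref{eq:moment}, a product of at most $h$ of the $w_i$ has expectation $\lesssim1$. Therefore the tuples with some $w_i<\eta'$ contribute $\lesssim\eta'$ to the left side. Let $\cS'$ be obtained from $\cS$ by deleting these tuples. For a suitable $\eta'\gtrsim1$ with $\eta'\leq\eta$, we get
\begin{equation}\label{eq:holder}
1\lesssim\EE\Big[1_{\cS'}\prod_{i=1}^cw_i\Big]\leq\PP(\cS')^{1-\frac ch}\prod_{i=1}^c(\EE\, w_i^h)^{\frac1h}\lesssim\PP(\cS')^{\frac1h},
\end{equation}
where the last step uses $c\leq h-1$. Thus $\PP(\cS')\gtrsim1$.

It remains to check that every $(\bz,x,x')\in\cS'$ is $\eta'$-good. Consider an edge $e$ with trace $T$ in $\cP$. If $T$ does not contain both $P_1$ and $P_2$, then the trace of $e$ in $\cP'$ has the same size, and the required condition is inherited from $(\bz,x)\in\cT$ or $(\bz,x')\in\cT$. Otherwise $T=Z_i\cup\{P_1,P_2\}$ for some $i$. If $|T|<d$, the condition is $w_i\geq\eta'$, which holds. If $|T|=d$, then $T$ occurs in the list at least $\mu(e)$ times, and the corresponding entries of a tuple $\bb$ witnessing membership in $\cS$ form the required independent set. This proves Claim~5.

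\medskip
Since $\F$ is $(h-1)$-foldable, Claims~4 and~5 show that the partition into singletons is rich. Claim~5 is used fewer than $v$ times, so the hidden constants depend only on $H$. For this partition, $\eta$-good means good. Hence $1\lesssim q^{-1/v}$ by Claim~2, which is false when $q\geq\lambda^C$ and $C$ is large.

\medskip
\noindent{\bf Case 3.} Now $h\geq3$, so $m\gtrsim q^3$. Let $\beta=\lambda^{-K}$, where $K=K(H)\geq2$ is chosen below. The constants hidden in $\lesssim$ will not depend on $K$, while those in $O(\cdot)$ may.

\medskip
\noindent{\bf Claim 6.} There are $\sigma\gtrsim1$ and $A^*\subseteq V$ with $|A^*|\geq me^{-O(\log^2\lambda)}$ such that, whenever $A_1,\dots,A_d\subseteq A^*$ have size at least $3\beta|A^*|$, at least a $\sigma$ proportion of the tuples in $A_1\times\dots\times A_d$ have a common neighbour in $B$.
\medskip

For a non-empty $A\subseteq V$, define $f_A$ on $V(G)$ by $f_A(b)=q|N_A(b)|/|A|$ for $b\in B$ and $f_A(b)=0$ otherwise. Norms and expectations of such functions refer to the uniform measure on $V(G)$. Then $\EE\prod_if_{A_i}$ is the average of $w$ over $A_1\times\dots\times A_d$. By (a) we have $\|f_A\|_d\geq\|f_A\|_1\gtrsim1$, and by (c) we have $\|f_A\|_d\lesssim1$ whenever $|A|\geq q$.

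Let $\gamma=\gamma(d)>0$ be small. Start with $A=V$. As long as some $A'\subseteq A$ satisfies $|A'|\geq\beta|A|$ and $\|f_{A'}\|_d>(1+\gamma)\|f_A\|_d$, replace $A$ by $A'$. During the first $O(\log\lambda)$ steps we have
$$|A|\geq me^{-O(\log^2\lambda)}\geq q^2/\beta,$$
by the assumption on $q$. The bounds on $\|f_A\|_d$ therefore force the process to stop within $O(\log\lambda)$ steps. Let $A$ be the final set, and put $\rho=\|f_A\|_d$, $g=f_A/\rho$, and $\varphi(x)=\EE[f_{\{x\}}g^{d-1}]$.

The average of $\varphi$ over $A'\subseteq A$ is $\EE[f_{A'}g^{d-1}]$. It equals $\rho$ for $A'=A$, and by H\"older's inequality it is at most $(1+\gamma)\rho$ whenever $|A'|\geq\beta|A|$. Let $A^*$ consist of the $\lfloor|A|/2\rfloor$ vertices of $A$ with the largest values of $\varphi$. The average over $A\setminus A^*$ is then at least $(1-\gamma)\rho$, so $\varphi\geq(1-\gamma)\rho$ everywhere on $A^*$.

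Take $A_1,\dots,A_d$ as in the claim, so that $|A_i|\geq\beta|A|\geq q^2$, and put $g_i=f_{A_i}/\rho$. We have $\|g_i\|_d\leq1+\gamma$ and $\EE[g_ig^{d-1}]\geq1-\gamma$. The latter implies $\|(g_i+g)/2\|_d\geq1-\gamma/2$. Clarkson's inequality
$$\Big\|\frac{g_i+g}2\Big\|_d^d+\Big\|\frac{g_i-g}2\Big\|_d^d\leq\frac{\|g_i\|_d^d+\|g\|_d^d}2$$
shows that $\|g_i-g\|_d$ can be made arbitrarily small by the choice of $\gamma$. As $\EE\, g^d=1$, H\"older's inequality then gives $\EE\prod_ig_i\geq1/2$. So the average of $w$ over $A_1\times\dots\times A_d$ is at least $\rho^d/2\gtrsim1$. Moreover, by H\"older's inequality, (c), and $|A_i|^d\geq n^2$,
$$\sum_{\bx\in A_1\times\dots\times A_d}w(\bx)^2=\sum_{\bb\in B^2}\prod_{i=1}^d|N_{A_i}(\bb)|\leq\prod_{i=1}^d\Big(\sum_{\bb\in B^2}|N_{A_i}(\bb)|^d\Big)^{\frac1d}\lesssim\prod_{i=1}^d|A_i|.$$
Claim~6 now follows from the Cauchy--Schwarz inequality.

\medskip
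We finish by adding the edges one at a time, as is usual for linear hypergraphs; see \cite{KNRS}. Let $e_1,\dots,e_s$ be the edges of $\F$, and choose $K$ so that $6\beta\leq(\sigma/2)^s$. For a uniformly random $\bx\in(A^*)^X$, let $p_i$ be the probability that each of $\bx_{e_1},\dots,\bx_{e_i}$ has a common neighbour in $B$.

Condition on the coordinates outside $e_{i+1}$. Since $\F$ is linear, the choices of $\bx_{e_{i+1}}$ that satisfy the first $i$ conditions form a product of $d$ subsets of $A^*$. Either this product has probability less than $3\beta$, or Claim~6 applies to it. Hence $p_{i+1}\geq\sigma(p_i-3\beta)$, and $p_i\geq(\sigma/2)^i$ by induction. So the proportion of good tuples in $V^X$ is at least
$$(\sigma/2)^s(|A^*|/m)^{|X|}\geq e^{-O(\log^2\lambda)}.$$
For large $C$ this contradicts Claim~2, and the proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
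Let $G$ be a $K_{t,t}$-free graph on $n$ vertices. If $||G||>\Delta n$, then deleting vertices of degree at most $\Delta$ one by one leaves an induced subgraph $G'$ with minimum degree more than $\Delta$, so that $\Delta<|G'|\leq n$. We apply Proposition~\ref{prop} to $G'$, with $q=|G'|^{1/d}$. Let $C$ be the constant given there.

For the first part, fix any $\lambda\geq t$ and take $\Delta=n^{1-1/d}/\lambda$. Then $q\to\infty$ as $n\to\infty$. So for large $n$, more than $n^{2-1/d}/\lambda$ edges force an induced copy of $H$.

For the second part, take $\epsilon=1/(4dC)$, $\Delta=t^{dC}n^{1-1/d-\epsilon}$, and $\lambda=\max\{t,n^\epsilon\}$. Then $\Delta\geq q^{d-1}/\lambda$ and $q^d>\Delta\geq t^{dC}n^{1/4}\geq\lambda^{dC}$. So more than $t^{dC}n^{2-1/d-\epsilon}$ edges force an induced copy of $H$.

For the third part, take $c=(4dC)^{-1/2}$, $\lambda=e^{c\sqrt{\log n}}$, and $\Delta=n^{1-1/d}/\lambda$. For large $n$ we have $\lambda\geq t$ and $q\geq n^{1/(4d)}=\exp(C\log^2\lambda)$, and the proposition applies again.
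\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $Y$ be the set of vertices of degree more than $d$ in the first part, and let $r=|Y|\leq d-2$. Raise the degree of every other vertex of the first part to exactly $d$ by giving it new private neighbours, and join the new vertices to $Y$. If $Y$ is the whole first part, also add one vertex of degree $d$ in this way. We obtain a $K_{d,d}$-free graph $W(\F,r)$ that contains $H$ as an induced subgraph.

If $r=0$, every vertex of $\F$ lies in at most $d+1$ edges, and $(d+1)(d-1)<d^2$. If $r\geq1$, every vertex lies in at most $d-r$ edges, and $(d-r)(d-1)<d(d-r)$. In both cases $\F$ is $(d-r-1)$-foldable by Lemma~\ref{lem:foldable}(3). Now apply Theorem~\ref{thm:main}(2) and \eqref{eq:noninduced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C4}]
After adding private neighbours as above, $H$ becomes an induced subgraph of $W(\F,0)$ for a linear $\F$. For $d\geq3$, apply Theorem~\ref{thm:main}(3). For $d=2$, apply Lemma~\ref{lem:foldable}(1) and Theorem~\ref{thm:main}(2). The bound on $\ex(K_n,H)$ follows from \eqref{eq:noninduced}.
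\end{proof}

\section{Concluding remarks}

The constant $\epsilon$ in Theorem~\ref{thm:main}(2) must depend on $H$. Indeed, let $\F$ be a complete $d$-partite hypergraph, which is $1$-foldable by Lemma~\ref{lem:foldable}(2). As its parts grow, $(|H|-2)/(||H||-1)$ tends to $1/d$. So for any $\delta>0$ and $t\geq2d-1$, the deletion method gives the lower bound $\Omega(n^{2-1/d-\delta})$ once the parts are large enough. Our proof loses a constant factor in $\epsilon$ at every merge, and we have not tried to optimise it.

The most natural remaining problem is a power saving for $W(k,d,r)$ with $k>d\geq3$. Already for $r=0$, this would imply the full conjecture of Conlon and Lee. Our method does not reach it, since the very first merge costs $\binom{k-2}{d-2}(d-r-1)$. The restriction $c\leq h-1$ in Claim~5 is essential to the argument: the tuples with $x=x'$ contribute about $q^c/m$ to the expectation in \eqref{eq:holder}, and $m$ may be only about $q^h$.

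A more modest question is whether the saving $e^{c\sqrt{\log n}}$ in Theorem~\ref{thm:C4} can be replaced by a power of $n$. By Theorem~\ref{thm:degree}, this is so when the degrees in the second part are at most $d+1$.

\end{document}
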